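\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{pattern}{Forbidden Pattern}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Three Stacks and a Queue Do Not Suffice for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixed layout of a graph orders its vertices and divides its edges into pages. Each page is either a stack, in which no two edges cross, or a queue, in which no two edges nest. It has been known since 2020 that some planar graphs cannot be laid out on three stacks. We strengthen this result by showing that some planar graphs of treewidth four cannot be laid out on three stacks together with a queue. We also rule out one stack together with two queues. It follows that the mixed page number of the class of planar graphs is exactly four. The proofs use neither a computer nor the earlier four-stack lower bounds.
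\end{abstract}

\section{Introduction}

A linear layout places the vertices of a graph on a line and distributes the edges over a few \emph{pages}. A page is a \emph{stack} if no two of its edges cross, and a \emph{queue} if no two of its edges nest. Layouts made of stacks are the classical book embeddings~\cite{BK}. Layouts made of queues go back to Heath and Rosenberg~\cite{HR}, who also proposed combining the two kinds of pages. We call a layout with $k$ stacks and $\ell$ queues a \emph{$(k,\ell)$-layout}. The least $k+\ell$ for which a graph has such a layout is its \emph{mixed page number}~\cite{Mixed}.

For planar graphs, the number of stacks needed is known exactly. Buss and Shor~\cite{BS} gave an upper bound of nine, which Heath~\cite{Heath} lowered to seven and Yannakakis~\cite{Y89} to four. The matching lower bound was published in 2020, independently by Bekos, Kaufmann, Klute, Pupyrev, Raftopoulou and Ueckerdt~\cite{Four} and by Yannakakis~\cite{Y20}. The former relies on a SAT solver and includes an example with $275$ vertices and treewidth four. The latter is a case analysis by hand.

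Less is known about queues. Dujmovi\'c et al.~\cite{DJMMUW} proved that $49$ queues suffice for planar graphs, and Pupyrev~\cite{P26} recently reduced this to $33$. Alam et al.~\cite{Queue} found a planar $3$-tree with no $(0,3)$-layout.

Heath and Rosenberg conjectured that all planar graphs have $(1,1)$-layouts. Pupyrev~\cite{P17} refuted this, and Angelini et al.~\cite{ABKM} showed that there is even a $2$-tree with no $(1,1)$-layout. Bekos et al.~\cite{Four} closed their paper by asking, among other things, how far queues can make up for the fourth stack. To our knowledge, the only pairs excluded for planar graphs so far are $(3,0)$, $(0,3)$, $(1,1)$ and those below them. In particular, it was open whether two stacks and one queue always suffice.

\medskip\noindent\textbf{Our contribution.} We show that the lower bound of~\cite{Four,Y20} survives the addition of a queue.

\begin{theorem}\label{thm:main}
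There is a finite planar graph of treewidth at most four that has no $(3,1)$-layout.
\end{theorem}

\noindent The treewidth cannot be lowered, since planar graphs of treewidth at most three have $(3,0)$-layouts~\cite{Heath,KV}. The same method settles the remaining way of choosing three pages.

\begin{theorem}\label{thm:second}
There is a finite planar graph of treewidth at most four that has no $(1,2)$-layout.
\end{theorem}

\noindent The disjoint union of these two graphs and the $3$-tree of~\cite{Queue} has no layout on three pages of any kinds. With the upper bound of~\cite{Y89} we obtain the following.

\begin{corollary}
The mixed page number of the class of planar graphs is four.
\end{corollary}

Several ingredients come from earlier work. Stellating faces and attaching gadgets along edges are used in both~\cite{Four} and~\cite{Y20}. Our homogeneous layouts are a limit form of the majority and monotonic properties of~\cite{Four}. Increasing and decreasing families of copies appear in the work of Dujmovi\'c et al.~\cite{DEHMW}, and a decomposition into blocks like that of Lemma~\ref{lem:blocks} is used by Depian et al.~\cite{DFGS}. Sealing an interval by paths of three colors is Proposition~1 of~\cite{Y20}, and our Forbidden Pattern~\ref{fp:two} is a relative of Lemma~1 there. The new ingredients are a ladder whose two sides are forced apart in every layout, and a counting argument that controls the queue. We obtain our finite graphs by compactness and give no bound on their size.

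Section~\ref{sec:prelim} introduces homogeneous layouts, and Section~\ref{sec:graph} describes the graph. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Sections~\ref{sec:main} and~\ref{sec:second}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and countable. In a vertex ordering $\prec$, an edge $uv$ with $u\prec v$ \emph{spans} the vertices of the open interval $(u,v)$ and \emph{covers} those of the closed interval $[u,v]$. Edges $uv$ and $xy$ \emph{cross} if $u\prec x\prec v\prec y$, and are \emph{nested} if $u\prec x\prec y\prec v$. A set of $r$ pairwise nested edges is an \emph{$r$-rainbow}. A \emph{cut} of an ordered set splits it into an initial and a final segment. We speak of \emph{stack edges} and \emph{queue edges}, and regard the stack of a stack edge as its \emph{color}.

We use three standard facts. A single stack cannot contain $K_{2,3}$. A sequence of $ab+1$ distinct numbers has an increasing subsequence of length $a+1$ or a decreasing one of length $b+1$~\cite{ES}. By K\H{o}nig's lemma, a countable graph has a $(k,\ell)$-layout if all its finite subgraphs do.

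A \emph{gadget} is a graph $H$ with two non-adjacent designated vertices, its \emph{poles}. Take copies $H^i$, $i\in\mathbb Z$, that share only the poles, and let $u^i$ denote the copy of $u$ in $H^i$. A \emph{homogeneous layout of $H$} is a layout of the union of these copies that is preserved by every increasing reindexing. Thus all copies of an edge are on the same page, the order of $u^i$ and $v^j$ depends only on the sign of $i-j$, and the order of $u^i$ and a pole does not depend on $i$. If vertices carry labels, all copies of a vertex must have the same label.

\begin{lemma}\label{lem:derive}
Consider a $(k,\ell)$-layout whose vertices carry labels from a finite set. Suppose that for every finite subgraph of a gadget $H$ we are given infinitely many copies of it in this layout, all with the same poles and otherwise disjoint. Then $H$ has a homogeneous $(k,\ell)$-layout, each finite part of which occurs on the given copies with the same order, pages and labels.
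\end{lemma}
\begin{proof}
Let $H_1\subseteq H_2\subseteq\cdots$ be finite subgraphs exhausting $H$. Classify the pairs of given copies of $H_n$ by the order, pages and labels on their union. Ramsey's theorem yields $2n+1$ copies all of whose pairs are alike, which we index by $-n,\dots,n$. There are finitely many possible outcomes for each $n$, and an outcome for $n$ restricts to one for $n-1$. Now apply K\H{o}nig's lemma.
\end{proof}

\noindent We say that this homogeneous layout is \emph{derived} from the given one.

\begin{lemma}\label{lem:blocks}
In a homogeneous layout of $H$, the vertices of $H$ other than the poles split into \emph{blocks} with the following property. The copies $X^i$ of a block $X$ together form an interval, in which they follow one another by increasing or by decreasing index.
\end{lemma}
\begin{proof}
The copies of a single vertex $u$ are ordered by increasing or by decreasing index, say increasing. For another vertex $v$, comparing $u^i$ with $v^j$ has one outcome for $i<j$ and one for $i>j$. If the outcomes agree, all copies of $u$ lie on one side of all copies of $v$. Otherwise the copy of smaller index comes first, since the alternative gives $u^1\succ v^2\succ u^3$. Then $v$ is increasing too, and we call $u$ and $v$ equivalent. If $v$ is equivalent to both $u$ and $w$, then $u^0\prec v^1\prec w^2$ and $w^0\prec v^1\prec u^2$, so $u$ and $w$ are equivalent. The equivalence classes have the stated property.
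\end{proof}

The \emph{direction} of a block is increasing or decreasing accordingly. We identify $H$ with $H^0$. An edge with both ends in one block is \emph{inner}. The \emph{neighbors} of a block are the other blocks and the poles to which it has an edge.

\begin{lemma}\label{lem:ports}
Let $X$ be a block of a homogeneous layout.
\begin{enumerate}[(i)]
\item The edges between $X$ and another block are queue edges if the two blocks have the same direction, and stack edges otherwise.
\item Stack edges from $X$ to different neighbors have different colors.
\item Choose some neighbors on one side of $X$, a rainbow of queue edges from $X$ to each of them, and a rainbow of inner queue edges of $X$. Then suitable copies of all these edges form a single rainbow.
\item Consider a set of edges between $X$ and a block $Y$ that contains no crossing pair, or no nested pair. For every cut of $X$, at most one vertex of $Y$ is joined by these edges to both sides of the cut. In particular, two vertices of $X$ have at most one common neighbor along these edges.
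\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two copies of such an edge share a page. They cross if the directions agree and nest otherwise. (ii) By choosing the copies of the two edges, we can put their ends in $X$ in either order, and one of the two orders gives a crossing. (iii) Use copies of $X$ that lie farther from the chosen side for the farther neighbors, and the nearest of these copies for the inner edges. (iv) Two such vertices give both a crossing pair and a nested pair.
\end{proof}

\section{The Basic Graph Structure}\label{sec:graph}

To \emph{fill} a triangle $xyz$, add a new vertex $v$, its \emph{center}, adjacent to $x$, $y$ and $z$, and then fill $xyv$, $yzv$ and $zxv$ recursively. All triangles met in this infinite process are called \emph{filled}. Two substructures of a filled triangle $xyz$ will be important.
\begin{itemize}
\item The \emph{chain} of $xy$ is the path $u_1,u_2,\dots$, where $u_1$ is the center of $xyz$ and $u_{j+1}$ is the center of $xyu_j$.
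\item The \emph{fan} of $z$ is the graph induced by $x$, $y$ and the neighbors of $z$ inside the triangle. It grows from the edge $xy$ by repeatedly adding the center of $zww'$ for an edge $ww'$ already present. A \emph{first} vertex of the fan with some property is one that is added earliest in this process.
\end{itemize}

The graph $\Lambda$ has poles $A$ and $B$ and two adjacent \emph{terminals} $s$ and $t$, each adjacent to both poles. At $t$ starts a \emph{ladder}. It consists of an infinite \emph{zigzag} $t,c_1,d_1,c_2,d_2,\dots$, in which any three consecutive vertices form a triangle, and of the edges $Ac_i$ and $Bd_i$. The paths $c_1,c_2,\dots$ and $d_1,d_2,\dots$ are the \emph{rails} of $A$ and $B$, and the edges between them are the \emph{rungs}. A second ladder starts at $s$ in the same way. We fill $Ast$ and $Bst$. In the ladder at $t$ we fill the triangles of the zigzag and the triangles $Ac_{i-1}c_i$ and $Bd_{i-1}d_i$, where $c_0=d_0=t$. We do the same in the ladder at $s$. This completes $\Lambda$.

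To \emph{attach} $\Lambda$ along an edge, identify its poles with the ends of that edge. The graph $G$ arises from a single edge $AB$ by attaching infinitely many copies of $\Lambda$ along it, and then doing the same, recursively, along every new edge. Thus every edge of $G$ is the root edge of a copy of $G$, and every edge other than $AB$ lies in a filled triangle.

Draw the two zigzags as a horizontal strip, with $A$ above and $B$ below. This shows that every finite subgraph of $\Lambda+AB$ is planar. Bags consisting of $A$, $B$ and at most three consecutive vertices of the strip show that its treewidth is at most four, since filling a triangle needs only bags of size four. Gluing along an edge preserves both properties. Hence every finite subgraph of $G$ is planar and has treewidth at most four, and it suffices to prove that $G$ has neither a $(3,1)$-layout nor a $(1,2)$-layout.

We use three gadgets. Each includes everything attached along its edges in the recursion above.
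\begin{itemize}
\item $L$ is a copy of $\Lambda$.
\item $K$ consists of the two filled triangles $Ast$ and $Bst$.
\item $M$ is a filled ladder that is infinite in both directions, with rails $(c_i)_{i\in\mathbb Z}$ and $(d_i)_{i\in\mathbb Z}$ and without terminals.
\end{itemize}
Lemma~\ref{lem:derive} applies to all three. The graph $G$ contains infinitely many copies of $L$. The pairs $(u_1,u_2),(u_3,u_4),\dots$ in a chain of $xy$ are the terminals of copies of $K$ with poles $x$ and $y$. Every finite part of $M$ occurs infinitely often along a ladder of $L$.

\section{Three Stacks and One Queue}\label{sec:main}

Suppose that $G$ has a $(3,1)$-layout, and call the colors red, blue and green.

\subsection{The Idea}

The proof has three steps. In Section~\ref{ssec:slots} we show that an edge has a common neighbor that is reached by two different stacks and lies beyond the reach of the queue. In Section~\ref{ssec:rails} we use such neighbors to force the two rails of a ladder into two different blocks. In Section~\ref{ssec:cases} we show that no position is then left for the centers of the triangles $Ac_ic_{i+1}$.

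In a homogeneous $(3,1)$-layout, an edge can leave a block through one of five \emph{ports}: the three stacks, the queue to the left, and the queue to the right. By Lemma~\ref{lem:ports}, \emph{each port leads to at most one neighbor}. In particular, three blocks of the same direction are never pairwise adjacent. A block is \emph{clean} if it has no inner queue edge. A block that uses a queue port is clean, by Lemma~\ref{lem:ports}(iii). So an unclean block has only its three stack ports, and a block with four neighbors is clean.

A \emph{window} of a layout is an interval $I$ containing both poles such that
\begin{itemize}
\item no queue edge has both ends in $I$,
\item all stack edges leaving $I$ have the same color, and
\item no vertex outside $I$ has both a stack edge and a queue edge to $I$.
\end{itemize}
We treat two cases side by side.
\begin{description}
\item[C.1] Some $(3,1)$-layout of $G$ has a window $I$. We start from this layout and keep membership in $I$ as a label. Every layout we derive has the same poles, so it again has a window $I$.
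\item[C.2] No $(3,1)$-layout of $G$ has a window. In this case $I$ denotes the set of all vertices of the layout at hand.
\end{description}

\begin{lemma}\label{lem:window}
In Case C.1, a vertex of a homogeneous layout lies in $I$ if it is adjacent to two different blocks or poles inside $I$.
\end{lemma}
\begin{proof}
Each block is contained in $I$ or disjoint from $I$. For a vertex outside $I$, the two edges would use the same port of its block.
\end{proof}

A queue edge is \emph{internal} if both its ends are in $I$; in Case C.1 there are none. A \emph{slot} of an edge $xy$ in a filled triangle is a vertex $\sigma\in I$ of the chain of $xy$ such that
\begin{itemize}
\item $x\sigma$ and $y\sigma$ are stack edges of different colors, and
\item no internal queue edge covers $\sigma$ together with $x$, or $\sigma$ together with $y$.
\end{itemize}

\begin{lemma}\label{lem:slots}
Every edge with both ends in $I$ has a slot in every filled triangle that contains it.
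\end{lemma}

\subsection{Finding Slots}\label{ssec:slots}

In Case C.1 the lemma is easy. At most one chain vertex on each side of $I$ is joined to both $x$ and $y$ by queue edges. For each color, at most two chain vertices are joined to both in that color. Every other chain vertex lies in $I$ and is a slot.

For the rest of this subsection we are in Case C.2. The propositions concern arbitrary homogeneous $(3,1)$-layouts of $K$, $L$ or $M$.

\begin{proposition}\label{prop:partner}
Let $xy$ be an inner edge of a clean block $X$. Then some unclean block $U$, joined to $X$ through at least two stack ports, contains infinitely many vertices of each chain of $xy$.
\end{proposition}
\begin{proof}
At most one block $U$ is joined to $X$ through two or more ports, and these are stack ports. By Lemma~\ref{lem:ports}(iv), all but finitely many vertices of a chain $u_1,u_2,\dots$ of $xy$ lie in $X\cup U$. If the claim fails, then for all large $j$ the vertex $u_j$ lies in a clean block, and $xu_j$, $yu_j$ and $u_ju_{j+1}$ are stack edges.

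Derive a homogeneous layout of $K$ from this chain, using copies whose terminals $s$ all lie in one block and whose terminals $t$ all lie in one block. Let $S$ and $T$ be the blocks of $s$ and $t$ in the new layout. They are clean, since an inner queue edge of $S$ would give a queue edge between two copies of $s$ in the old layout, and likewise for $T$. Each of them uses two stack ports for the poles.

One of $S$ and $T$ has an inner edge. This is clear if $S=T$. Otherwise they have opposite directions, and $st$ uses the last stack port of each. A third block adjacent to both would need a stack port of one of them. So the center of $Ast$ lies in $S\cup T$, which gives an inner edge.

Say $S$ has an inner edge, and consider the copy of $G$ rooted at this edge. Its vertices in $S$ form a window, because $S$ is clean, has only one stack port left for other blocks, and satisfies Lemma~\ref{lem:ports}(i). This contradicts C.2.
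\end{proof}

\noindent We call $U$ the \emph{partner} of $X$. Thus a clean block with no room for a partner has no inner edge.

\begin{proposition}\label{prop:thin}
Let $X$ be a clean block. Let $Y$ be empty, or a block without inner edges that is joined to $X$ through one port. Then no fan is contained in $X\cup Y$.
\end{proposition}
\begin{proof}
We adapt the usual lower bound for the pathwidth of trees. We claim that for every fan in $X\cup Y$ and every $h\ge1$, the fan contains $h$ disjoint paths that each join the two sides of one common cut of $X$. For $h=1$, note that a triangle of the fan has two vertices in $X$. For the inductive step, consider the fan of $z$ in $xyz$ and the chain $u_1,u_2,\dots$ of $zx$. The fans of $z$ in $zu_1u_2$, $zu_3u_4$ and $zu_5u_6$ are disjoint, and each contains a neighbor of $x$. Apply induction to the three and take the middle one of the three cuts. The other two fans, together with $x$, contain one more path across it.

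Take $h=29$. By Lemma~\ref{lem:ports}(iv), at most one of the paths passes the cut through a vertex of $Y$. So $28$ disjoint inner edges of $X$ pass over one cut. They are stack edges, so no four cross pairwise, and hence ten are pairwise nested. Choose distinct common neighbors in the partner of $X$ for these ten edges. Four of the neighbors appear in monotone order. The edges to them from the left ends, or those from the right ends, are four pairwise crossing stack edges, a contradiction.
\end{proof}

\begin{proposition}\label{prop:third}
Let $xx'y$ be a filled triangle with $x$ and $x'$ in a clean block $X$, and with $y$ in a block $Y$ joined to $X$ through one port. Then some third block is adjacent to both $X$ and $Y$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:thin}, the fan of $y$ has a first vertex outside $X$. It is adjacent to $y$ and to two neighbors of $y$ in $X$. By Lemma~\ref{lem:ports}(iv) it is not in $Y$.
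\end{proof}

\begin{proposition}\label{prop:terminal}
In every homogeneous layout of $K$, some terminal lies in an unclean block.
\end{proposition}
\begin{proof}
Suppose that the blocks $X\ni s$ and $X'\ni t$ are clean. Let $u_1,u_2,\dots$ and $v_1,v_2,\dots$ be the chains of $st$ in $Ast$ and $Bst$.

\emph{Step 1: $X$ contains neither $t$ nor a vertex of these chains.} Otherwise $X$ has a partner $U$. Besides $A$, $B$ and $U$, it has at most one neighbor $Y$, through one port. The unclean block $U$ has at most one neighbor besides $X$. We claim that $Y$ exists and is adjacent to $U$, $A$ and $B$.

If $t\notin X$, then $Y=X'$. Apply Proposition~\ref{prop:third} to the triangle formed by $s$, the chain vertex in $X$, and $t$; it shows that $U$ is adjacent to $Y$. If $t\in X$, choose a pole not adjacent to $U$, say $B$. The fan of $B$ in $Bst$ has a first vertex outside $X$, which must lie in $Y$. It forms a filled triangle with two vertices of $X$, so $U$ is adjacent to $Y$ by Proposition~\ref{prop:third}. Then $U$ is not adjacent to $A$ either, and so the fan of $A$ also meets $Y$. This proves the claim.

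Now $Y$ has four neighbors, so it is clean. It has no room for a partner, so it has no inner edge. If an edge $ww'$ of the fan of $B$ lies in $X\cup Y$, then it has an end in $X$. The center of $Bww'$ then lies in $X\cup Y$, as $U$ is not adjacent to $B$. By induction the whole fan lies in $X\cup Y$, contradicting Proposition~\ref{prop:thin}.

\emph{Step 2: the chains occupy exactly two blocks.} By Step 1 and its mirror image, $X\ne X'$, and the chains lie in other blocks adjacent to both. As $X$ is also adjacent to $A$, $B$ and $X'$, there are at most two such blocks. A single block containing both chains would have the four neighbors $X,X',A,B$ and an inner edge. It would be clean with no room for a partner. So there are two blocks, $C$ and $D$. Each of $X$ and $X'$ now has five neighbors, one per port, and hence no inner edge. In particular, all neighbors of $t$ other than the poles lie in $X\cup C\cup D$.

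\emph{Step 3: $C$ and $D$ are not adjacent.} Otherwise $X,X',C,D$ are pairwise adjacent, so there are two of each direction and all four are clean. Each of $C$ and $D$ has stack ports to two clean blocks, and hence no inner edge. Thus $u_1,u_2,\dots$ alternates between $C$ and $D$, and the center of each triangle $tu_ju_{j+1}$ lies in $X$. So $u_1$, $u_3$ and $u_5$ lie in one block, and each is adjacent to $s$ and to another vertex of $X$. Two of these other vertices lie on the same side of $s$, contradicting Lemma~\ref{lem:ports}(iv).

\emph{Step 4.} By Step 3 we may assume that all $u_j$ lie in $C$ and all $v_j$ lie in $D$. Consider the fan of $t$ in $tu_1u_2$. If one of its edges lies in $C\cup X$, then it has an end in $C$, and the center added on it is not in $D$. By induction this fan lies in $C\cup X$. So $C$ is unclean by Proposition~\ref{prop:thin}, and likewise $D$ is unclean.

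Hence $X$ and $X'$ are joined to $C$ and $D$ by stacks, and $st$ is a queue edge, say with $s\prec t$. The remaining queue port of each of $X$ and $X'$ leads to a pole. After renaming the poles we have $A\prec s\prec t\prec B$, where $As$ and $tB$ are queue edges and $At$ and $sB$ are stack edges. Every block between $A$ and $B$ other than $X$ and $X'$ is spanned by $As$, $st$ or $tB$, and is therefore clean. So $C$ and $D$ lie outside $[A,B]$. Then $At$ crosses $su_1$, $sv_1$ and $sB$, which have three different colors. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slots} in Case C.2]
Derive a homogeneous layout of $K$ from the given chain of $xy$. Some terminal $\sigma$ lies in an unclean block. Its edges to the poles are stack edges of different colors. A copy of an inner queue edge of this block lies strictly between $\sigma$ and $x$, and one lies strictly between $\sigma$ and $y$. This finite configuration occurs in the original layout, where it shows that $\sigma$ is a slot.
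\end{proof}

\subsection{Separating the Rails}\label{ssec:rails}

We return to both cases and derive a homogeneous layout of $L$ from the layout of $G$. Let $X$ be the block of $t$. In Case C.2 we may assume that $X$ is unclean, by Proposition~\ref{prop:terminal} applied to $K\subseteq L$. In Case C.1, Lemma~\ref{lem:window} puts $t$ and all fans of $A$ and $B$ inside $I$.

In both cases, the edges that leave $X$ and stay in $I$ are stack edges. The poles take two ports, so $X$ has at most one neighboring block $W$ inside $I$. If $W$ exists, let the edges from $X$ to $A$, $B$ and $W$ be red, blue and green, respectively. Otherwise some pole uses only one stack at $X$, and we assume that this pole is $A$ and the stack is red.

From now on \emph{the ladder} means the ladder at $t$, with $t$ and the fillings but without the poles. A \emph{tail} of $A$ is the union of the fans of $A$ in the triangles $Ac_ic_{i+1}$ with $i\ge m$, for some $m\ge1$. Tails of $B$ are defined in the same way. Let $F_A$ and $F_B$ be the tails with $m=1$. A tail is connected, each of its edges lies in one of its triangles, and it contains a slot of the edge from each of its vertices to its pole.

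After exchanging the names of the poles if necessary, one of the following holds.
\begin{enumerate}[(a)]
\item $F_A\subseteq X$.
\item No edge of the ladder has both ends outside $X$.
\item $W$ is joined to both poles by stacks, and $F_A\cup F_B\subseteq X\cup W$. In Case C.2, moreover, $W$ is unclean and $X\cup W$ contains the ladder.
\end{enumerate}
Indeed, (a) holds if $W$ does not exist or is not adjacent to some pole. Suppose that $W$ is adjacent to both poles. In Case C.1, or if $W$ is unclean, its three stack ports lead to $X$, $A$ and $B$, and (c) follows by connectivity. It remains to consider Case C.2 with $W$ clean. If (b) fails, some vertex $w\in W$ of the ladder has ladder neighbors both in $X$ and outside $X$. Walking around $w$, we find a filled triangle with one vertex in $X$ and two in $W$. Proposition~\ref{prop:third} then gives $X$ a second neighboring block, which is impossible.

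Fix one alternative that holds. Let $\Omega=X\cup W$ in (c), and $\Omega=X$ otherwise. An edge of the ladder is \emph{relevant} if it has both ends in $I$ and at least one end in $\Omega$. For the next proposition we make two temporary changes. In (a) and (b), we shift the order of the ladder's vertices cyclically so that $X$ comes first. In (c), we exchange red and blue on the edges within $W\cup\{A,B\}$, if necessary, so that $A$ is joined to $W$ in red. Relevant edges of the same color still do not cross. A relevant queue edge is an inner edge of $X$ or $W$, so it covers the same vertices as before.

For $y\in F_A\cup F_B$, let $b(y)$ be the color of the edge from $y$ to its pole if $y\in\Omega$. Otherwise let $b(y)$ be red on $F_A$ and blue on $F_B$. So $b$ is red exactly on $F_A$. A relevant edge that is not inner is green, and if there is such an edge, then $b$ is never green. This gives two properties.
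\begin{description}
\item[(R1)] No relevant edge of color $b(y)$ spans $y$.
\item[(R2)] Let $\beta$ be a slot of the edge from $y$ to its pole, lying in a tail with $y$. If $y\beta$ is relevant, then its color is not $b(\beta)$.
\end{description}
We write $\spn F$ for the set of vertices strictly between two vertices of $F$.

\begin{proposition}\label{prop:sep}
Let $F$ and $F'$ be tails of different poles, with $b$ constant on $F$ and $F\subseteq F_A\cup\spn F_A$. Then $F'$ contains a tail $F''$ that either avoids $\spn F$ or is spanned entirely by one stack edge of $F$. If $b$ is constant on $F'$, we may take $F''=F'$.
\end{proposition}
\begin{proof}
Rename the colors so that $b$ is red on $F$; then it is blue or green on $F'$. All edges used below are relevant, since they have an end in $F\cup\spn F$ or share an end with a relevant queue edge. By a slot \emph{of a vertex} of $F$ or $F'$ we mean a slot of its pole edge that lies in the same tail. For an edge of a tail we take slots in the filled triangle it forms with its pole. These slots are not in the other tail.

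Let $w\in F'\cap\spn F$. Some triangle of $F$ has vertices on both sides of $w$. Its longest edge spans $w$ and a vertex of $F$, so it is not red. If it is a queue edge, then it does not cover its slot, and one of the two edges to the slot also spans $w$ and a vertex of $F$. So in any case,
\begin{equation}\label{eq:over}
\text{$w$ is spanned by a blue or green edge with no end in $F'$.}
\end{equation}

Call $y\in F'\cap\spn F$ \emph{irregular} if $y\beta$ has color $b(y)$ for some slot $\beta$ of $y$, and \emph{regular} otherwise. By (R2), there are no irregular vertices if $b$ is constant on $F'$.

\emph{Step 1: there are at most four irregular vertices.} Let $y$ and $\beta$ be as in the definition, say with $b(y)$ blue. Then $b(\beta)$ is green by (R2). If $\beta\in\spn F$, then by~\eqref{eq:over} a blue edge spans $\beta$. This edge cannot span $y$, so it crosses $y\beta$, which is impossible. Hence the blue edge $y\beta$ spans all of $\spn F$ on one side of $y$. By (R1), at most two irregular vertices have $b$ blue, and likewise for green.

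\emph{Step 2: no queue edge of $F$ spans a regular vertex.} Suppose that $xz$ is such an edge, with $x\prec y\prec z$, $y$ regular and $b(y)$ blue. A slot $\beta$ of $y$ lies outside $[x,z]$, say $\beta\prec x$. The edge $y\beta$ spans $x$, so it is green, and $b(\beta)$ is blue.

Let $\sigma$ be a slot of $xz$. If $\sigma\succ z$, then $x\sigma$ spans $y$ and $z$, so it is green and crosses $y\beta$. Hence $\sigma\prec x$. Now $z\sigma$ spans $x$ and $y$, so it is green, which forces $\sigma\prec\beta$. The edge $x\sigma$ spans $\beta$ and differs in color from $z\sigma$, so it is red.

Let $\alpha$ be a slot of $x$. The edge $x\alpha$ is blue or green. Neither color allows it to leave $(\beta,y)$, and $\alpha\notin[x,z]$. So $\alpha\in(\beta,x)$. Then the red edge $x\sigma$ spans $\alpha\in F$, contradicting (R1).

\emph{Step 3.} Let $F''\subseteq F'$ be a tail without irregular vertices, and suppose that it meets $\spn F$. By Step 2 and the triangle argument above, some vertex of $F''$ is spanned by a blue or green edge $uv$ of $F$, say green, with $u\prec v$. Call the vertices of $(u,v)$ \emph{inside} and those not in $[u,v]$ \emph{outside}. On the inside vertices of $F'$ the color $b$ is blue. A stack edge from inside to outside crosses $uv$ and spans $u$ or $v$, so it is blue. By regularity, all slots of an inside vertex of $F''$ are inside.

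Suppose that $F''$ has an outside vertex. Then it has an edge $yz$ with $y$ inside and $z$ outside. In the filled triangle formed by $y$, $z$ and their pole, follow the chain of the pole edge of $y$, starting from $z$, until it reaches a slot. We find a triangle of $F''$ with two inside vertices $y_1,y_2$ and one outside vertex $z'$. By symmetry, assume $z'\prec u\prec y_1\prec y_2$.

The edge $z'y_2$ spans $y_1$, so it is not blue and must be a queue edge. Hence a slot $\beta$ of $y_2$ lies in $(y_2,v)$, and a slot $\sigma$ of $z'y_2$ lies outside $[z',y_2]$. If $\sigma\prec z'$, then $y_2\sigma$ is blue and spans $y_1$. If $y_2\prec\sigma\prec v$, then $z'\sigma$ is blue and spans $y_1$. If $\sigma\succ v$, then $y_2\sigma$ is blue and spans $\beta$. Each possibility contradicts (R1). So $uv$ spans all of $F''$.
\end{proof}

Apply the proposition to $F=F_A$ and $F'=F_B$. If the resulting tail $F''$ is spanned by an edge $uv$ of $F_A$, then $b$ is constant on $F''$, and we apply the proposition again with $F''$ and $F_A$ in the roles of $F$ and $F'$. No edge of $F''$ spans $u$, so $F_A$ avoids $\spn F''$. In either case, one of $F_A$ and $F''$ avoids the span of the other.

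Undo the temporary changes. Derive a homogeneous layout of $M$ from the part of the ladder alongside $F''$, with membership in $X$, $W$ and $I$ as labels. From now on, blocks are blocks of this new layout. An \emph{$A$-block} is a block that meets a fan of $A$ along its rail, and \emph{$B$-blocks} are defined likewise. No block is of both kinds, since otherwise vertices of $F_A$ and $F''$ would alternate arbitrarily often. The new layout inherits the following properties.
\begin{description}
\item[(M1)] An edge inside $I$ between $X$ and a non-pole vertex outside $X$ is green. In Case C.2, no queue edge leaves $X$, and in (c) none leaves $W$.
\item[(M2)] A block in $\Omega$ is joined to the poles only through stack ports, and to $A$ through at most one.
\item[(M3)] If an $A$-block and a $B$-block $D$ are joined by a rung that is a stack edge, then all edges between them have one color, which depends only on $D$. This color is green unless $B$ uses two stacks at $X$.
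\end{description}
For (M3), note that every rung has an end in $\Omega$. If the two blocks both lie in $X$, or both in $W$, the color must differ from the colors of their two pole ports. Otherwise (M1) applies.

\begin{proposition}\label{prop:rails}
The rail of $A$ lies in one block $C$, and the rail of $B$ lies in one block $D$. The block $C$ is joined to each of $A$ and $D$ through exactly one port, which is a stack. In Case C.2, $C$ is unclean. No vertex outside $C\cup D$ is adjacent to both $C$ and $D$.
\end{proposition}
\begin{proof}
\emph{Step 1: all rungs are stack edges.} Suppose that a rung $cd$ is a queue edge, so that we are in Case C.2. Let $d',c,d,c',d''$ be consecutive on the zigzag, with $c$ and $c'$ on the rail of $A$. Let $C,D,C',D'$ be the blocks of $c,d,c',d'$. Then $C$ and $D$ are clean, have the same direction, and lie both in $X$ or, in (c), both in $W$. So do $C'$ and $D'$, since no block has green edges to both $C$ and $D$. By (M2), all four have a stack port to their pole.

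Suppose that $C'=C$. Then $C$ has a partner $U$ and no stack port to any other block. By Proposition~\ref{prop:third}, some block is adjacent to $C$ and $D$. Every such block has the opposite direction, so it is $U$. Now $U$ has no port left for $B$, which forces $d'\in D$. But $D$ has stack ports to $B$ and $U$, and so has no room for a partner. The case $D'=D$ is symmetric.

Thus $C'$ and $D'$ are common neighbors of $C$ and $D$, of the opposite direction. The stack ports of $C$ lead to $A,C',D'$, those of $D$ to $B,C',D'$, and those of $C'$ to $A,C,D$. In particular, $C$ and $D$ have no inner edges. The block of $d''$ is a $B$-block adjacent to $D$ and $C'$, so it uses a stack port of one of them and must be $D'$. Hence $C'$ and $D'$ are joined by a queue edge, so $C'$ is clean and has no inner edge either. The center of $Acc'$ therefore lies in a third $A$-block adjacent to $C$ and $C'$. This block needs a stack port of one of them, and none is available.

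\emph{Step 2: each rail lies in one block.} By (M3), the rungs $d_ic_i$ and $d_ic_{i+1}$ have the same color. So all $c_i$ lie in one block $C$. Suppose that $d_i$ and $d_{i+1}$ lie in different blocks $D$ and $D'$. Their rungs to $c_{i+1}$ have different colors, so $B$ uses two stacks at $X$. Each of $D$ and $D'$ then uses its blue and green ports for $B$ and $C$. Both have the direction opposite to $C$, so they are joined by a queue edge. Hence we are in Case C.2, and they are clean and without inner edges. The center of $Bd_id_{i+1}$ lies in a third $B$-block, which must be joined to both in red. This is impossible, so all $d_i$ lie in one block $D$.

\emph{Step 3.} The block $C$ contains rail edges, so it lies in $\Omega$ in each of (a), (b) and (c). The statement about its ports follows from (M2) and (M3). In Case C.2 it has no room for a partner, so it is unclean.

Let $z\notin C\cup D$ be adjacent to both blocks. As $C$ and $D$ have opposite directions, $z$ has a queue edge to one of them. In Case C.1 this contradicts Lemma~\ref{lem:window}. In Case C.2 the queue edge goes to $D$. Then $D$ is clean and has a partner, so it has no stack port left for $B$. By (M2) and (M1), both $D$ and $z$ lie outside $\Omega=X$. So $C$ has green edges to two different blocks, a contradiction.
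\end{proof}

\subsection{Case analysis}\label{ssec:cases}

Rename the colors so that $C$ is joined to $A$ in red and to $D$ in green. The vertex $d_i$ is adjacent to $c_i$ and $c_{i+1}$, so by Lemma~\ref{lem:ports}(iv) the rail of $A$ is monotone. Assume $c_i\prec c_{i+1}$ for all $i$, and call $(c_i,c_{i+1})$ \emph{gap $i$}. The same lemma confines all neighbors of $d_i$ in $C$ to $[c_i,c_{i+1}]$.

If $w,w'\in C$ and $d_iww'$ is filled, then its center lies in $C\cup D$ by Proposition~\ref{prop:rails}, and not in $D$ by Lemma~\ref{lem:ports}(iv). By induction, \emph{the fan of $d_i$ in $d_ic_ic_{i+1}$ lies in $[c_i,c_{i+1}]$}. In particular, gap $i$ contains a slot of $c_id_i$. We draw two conclusions.
\begin{description}
\item[(G1)] An edge with both ends in $I$ is a stack edge if it leaves $C$ or covers some $[c_j,c_{j+1}]$.
\item[(G2)] A stack edge is blue if it leaves $C$ for a block other than $D$, or if it is an inner edge of $C$ that spans some $c_j$.
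\end{description}
For (G2), note that an inner edge spanning $c_j$ crosses both $Ac_j$ and $c_jd_j$.

Let $p_i$ be the center of $Ac_ic_{i+1}$. It lies in $I$ and not in $D$. We show that every position of $p_i$ is forbidden, starting with the configuration to which the others reduce.

\begin{pattern}\label{fp:two}
A vertex $P\in I$ outside $[c_i,c_{i+1}]$ forms a filled triangle with $c_i$ and $c_{i+1}$. Its fan in this triangle lies in $[c_i,c_{i+1}]$, and its edges to the fan all have one color, which is not green.
\end{pattern}
\begin{proof}
Let $p$ and $q$ be the centers of $Pc_ic_{i+1}$ and $d_ic_ic_{i+1}$. Up to reflection, $x\prec q\prec p\prec y$, where $\{x,y\}=\{c_i,c_{i+1}\}$. Call the color used by neither $P$ nor $d_i$ the \emph{third} color.

We claim that $x$ has an edge of the third color to a vertex of $[p,y)$. The edge $xp$ crosses $d_iq$, so it is not green. If it has the third color, the claim holds. Otherwise it has the color of $P$ or is a queue edge. Let $\beta$ be a slot of $xP$ in $xPp$. It belongs to the fan of $P$, so it lies in the gap. It is not in $(x,p)$, because then $P\beta$ would cross $xp$ in the same color, or the queue edge $xp$ would cover $x$ and $\beta$. So $\beta\in(p,y)$. The stack edge $x\beta$ crosses $Pp$ and $d_iq$, so it has the third color.

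By the same argument with $P$ and $d_i$ exchanged, $y$ has an edge of the third color to a vertex of $(x,q]$. The two edges cross.
\end{proof}

Call gap $i$ \emph{sealed} if the edge $c_ic_{i+1}$ is blue, or if $p_i$ lies outside the gap and the path $c_ip_ic_{i+1}$ is blue. The ends of a sealed gap are also joined by a red path through $A$ and a green path through $d_i$. So no stack edge joins the gap to a vertex that is outside it and on none of the three paths.

Let $T$ be the filled triangle $Ac_ic_{i+1}$ in the first case, and $p_ic_ic_{i+1}$ in the second. Then \emph{no stack edge and no internal queue edge between interior vertices of $T$ leaves the gap}. Indeed, if an internal queue edge did, so would one of the two stack edges to its slot, which is also interior to $T$.

\begin{pattern}\label{fp:own}
Some $p_i$ lies in gap $i$.
\end{pattern}
\begin{proof}
The edge $c_ic_{i+1}$ is a stack edge by (G1). It crosses $Ap_i$ and the edge from $d_i$ to the center of $d_ic_ic_{i+1}$, so it is blue and the gap is sealed. The fan of $A$ lies in $I$, so it stays in $[c_i,c_{i+1}]$. This is Forbidden Pattern~\ref{fp:two} with $P=A$.
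\end{proof}

\begin{pattern}\label{fp:next}
Some $p_i$ lies in gap $i-1$ or gap $i+1$.
\end{pattern}
\begin{proof}
By symmetry, let $p_i$ lie in gap $i+1$. By (G1) and (G2), $c_ip_i$ is blue. The vertex $p_{i+1}$ is not in gap $i+1$, by Forbidden Pattern~\ref{fp:own}. If it is in gap $i$, then $c_{i+2}p_{i+1}$ is blue. If it is outside $[c_i,c_{i+2}]$, then $c_{i+1}p_{i+1}$ is blue. Either edge crosses $c_ip_i$.
\end{proof}

\begin{pattern}\label{fp:far}
Every $p_i$ lies outside $[c_{i-1},c_{i+2}]$.
\end{pattern}
\begin{proof}
By (G1) and (G2), all edges from $p_i$ to $[c_i,c_{i+1}]$ are blue. So every gap is sealed. It follows that $p_i$ lies in no gap at all, and hence lies to the left or to the right of the whole rail.

In Case C.1, call $i$ \emph{spoiled} if some interior vertex of $p_ic_ic_{i+1}$ lies outside $I$ and has queue edges to $p_i$ and to $[c_i,c_{i+1}]$. Then $p_i\in C$ by Lemma~\ref{lem:window}. Suppose that two indices are spoiled through the same queue port of $C$, with their vertices $p_i$ on the same side of the rail. Then two vertices of one block have neighbors on both sides of a cut of $C$, contradicting Lemma~\ref{lem:ports}(iv). So at most four indices are spoiled. Fix an index $i$ that is not spoiled, or any index in Case C.2.

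Let $z$ be the center of $p_ic_ic_{i+1}$. If $z$ lies in gap $i-1$, then $zc_{i+1}$ is blue and crosses $c_ip_i$. Gap $i+1$ is excluded in the same way. Suppose that $z$ lies outside $[c_{i-1},c_{i+2}]$. Then $zc_i$ and $zc_{i+1}$ are stack edges, by (G1) and the choice of $i$. They are blue, since $z\notin D$ by Lemma~\ref{lem:ports}(iv). So one of them crosses the blue path $c_ip_ic_{i+1}$. Hence $z$ lies in gap $i$.

Each further vertex of the fan of $p_i$ is adjacent to $p_i$ and to an earlier interior vertex. By the choice of $i$, the latter edge is a stack edge or an internal queue edge. As the gap is sealed, the whole fan lies in $[c_i,c_{i+1}]$. This is Forbidden Pattern~\ref{fp:two} with $P=p_i$.
\end{proof}

\noindent One of Forbidden Patterns~\ref{fp:own}, \ref{fp:next} and~\ref{fp:far} must occur. Therefore $G$ has no $(3,1)$-layout, and Theorem~\ref{thm:main} follows.

\section{One Stack and Two Queues}\label{sec:second}

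Suppose that $G$ has a $(1,2)$-layout, and derive a homogeneous layout of $K$. Each block has stack edges to at most one neighbor, and the queue edges contain no $3$-rainbow. The \emph{width} of a neighbor of a block $X$ is the size of a largest rainbow of queue edges between it and $X$. By Lemma~\ref{lem:ports}(iii), the widths on either side of $X$, plus the size of any rainbow of inner queue edges, add up to at most two. By Lemma~\ref{lem:ports}(iv), a neighboring block of width less than two contains at most one common neighbor of two vertices of $X$.

\begin{proposition}\label{prop:stay}
If $xy$ is an inner edge of a block $X$, then $X$ contains all but finitely many vertices of each chain of $xy$.
\end{proposition}
\begin{proof}
Otherwise infinitely many chain vertices lie in a neighbor $Y$ of width two, say on the right. All inner edges of $X$ and $Y$ are then in the stack, so $X$ contains at most two chain vertices. No third block is adjacent to both $X$ and $Y$. With the opposite direction it would have two stack neighbors. With the same direction it would exceed the width allowed on the right of $X$ or on the left of $Y$. Hence all but finitely many chain vertices lie in $Y$.

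Choose consecutive chain vertices $u,u'\in Y$, each of which has two further chain vertices in $Y$ on either side. Neither has a neighbor in $X$ other than $x$ and $y$. Indeed, such an edge would form a $3$-rainbow with suitable edges from $x$ and $y$ to the chain. So the centers $w$ of $xuu'$ and $w'$ of $yuu'$ lie in $Y$.

The cycle $uwu'w'$ lies in the stack, so it contains nested edges $a_1a_4$ and $a_2a_3$ with $a_1\prec a_2\prec a_3\prec a_4$. Each contains $u$ or $u'$, so their chains avoid $X$. Each chain has at most two vertices in $Y$. So both have infinitely many vertices in a neighbor of $Y$ of width two on the right, and there is only one such neighbor. In it, choose a common neighbor $\sigma$ of $a_1$ and $a_4$, and common neighbors $\tau\prec\tau'$ of $a_2$ and $a_3$ on the same side of $\sigma$. Then $a_2\tau'$ and $a_3\tau$ form a $3$-rainbow with $a_1\sigma$ or with $a_4\sigma$, a contradiction.
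\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $c$ be the center of $Ast$, and let $z$ be the center of $stc$. Four blocks cannot be pairwise adjacent. If both directions occurred, one block would have two stack neighbors, and otherwise the leftmost would have three queue neighbors on its right. So some block $X$ contains two of the pairwise adjacent vertices $s,t,c,z$.

The block $X$ has at least two neighbors: both poles if it contains a terminal, and otherwise $A$ and the block of $s$. So it has a neighbor of positive width, and its inner queue edges contain no nested pair. Thus the graph induced by $X$ has a $(1,1)$-layout. But $X$ has an inner edge, and by Proposition~\ref{prop:stay} every inner edge has infinitely many common neighbors in $X$. Hence $X$ contains every finite $2$-tree. This contradicts the theorem of Angelini et al.~\cite{ABKM} that some $2$-tree has no $(1,1)$-layout.
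\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that one queue cannot replace the fourth stack for planar graphs, and that four pages are needed however stacks and queues are combined. Three questions remain open.

\begin{enumerate}
\item What is the least $\ell$ such that all planar graphs have $(3,\ell)$-layouts? By Theorem~\ref{thm:main} and~\cite{P26}, it lies between $2$ and $33$. Our count of five ports per block is specific to $\ell=1$.

\item Among the ways of choosing four pages, $(4,0)$ always suffices and $(3,1)$ does not. Can $(2,2)$, $(1,3)$ and $(0,4)$ be excluded as well?

\item How small can a planar graph without a $(3,1)$-layout be? Our argument passes through infinite graphs and does not suggest an example as small as the $275$-vertex graph that Bekos et al.~\cite{Four} found for three stacks.
\end{enumerate}

\end{document}
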